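# Spectral asymptotics for the Dirichlet-to-Neumann operator determine manifolds with a conical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Steklov eigenvalues $\lambda_n$ of compact Riemannian manifolds of dimension at least $3$ whose boundary has one conical point. For a generic Euclidean cone we prove that two manifolds with this cone are isometric as soon as
$$\lambda_n(X_1)-\lambda_n(X_2)=O(n^{-\infty}).$$
Outside an arbitrarily small neighbourhood of the vertex, the metric, the boundary and the topology are unknown, and only smoothness is assumed. We show that the residues of the Steklov zeta function at certain non-integer points are non-zero multiples of the coefficients of the Dirichlet Green function at the vertex. For Euclidean domains this gives uniqueness directly. For general manifolds it reduces the question to the recently solved Calderón problem with local data.

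## 1. Introduction

Let $d\ge2$. A *link* is a connected open set $\omega\subset\mathbb S^d$ with non-empty smooth boundary. It defines the cone $K=\{r\theta: r>0,\ \theta\in\omega\}\subset\mathbb R^{d+1}$ with vertex $o$.

**Definition 1.1.** The class $\mathfrak X(\omega)$ consists of the compact spaces $X$ with a marked point $o$ such that

- $X\setminus o$ is a connected smooth $(d+1)$-dimensional Riemannian manifold with boundary $Y$;
- a neighbourhood of $o$ is identified isometrically with $\overline K\cap\{r<R\}$, for some $R>0$ which may depend on $X$.

Throughout, $\Delta$ is the non-negative Laplacian, $\nu$ is the outer unit normal, and functions are real. Functions in $C_0^\infty(X\setminus o)$ vanish near $o$, but not necessarily on $Y$. Their completion in the usual norm is $H^1(X)$. The eigenvalues of the Dirichlet-to-Neumann operator $\Lambda$ are those of the Steklov problem
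$$\Delta w=0\ \text{ in }X,\qquad \partial_\nu w=\lambda w\ \text{ on }Y,\qquad w\in H^1(X).\tag{1.1}$$

**Proposition 1.2.** *The spectrum of (1.1) is a sequence $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ with $\lambda_n\asymp n^{1/d}$. The eigenfunctions $w_n$ can be chosen so that their traces form an orthonormal basis of $L^2(Y)$.*

*Proof.* Hardy's inequality on rays and the trace inequality on dyadic shells give
$$\int_Kr^{-2}u^2+\int_{\partial K}r^{-1}u^2\le C\int_K|\nabla u|^2,\qquad u\in C_0^\infty(\overline K\setminus o).\tag{1.2}$$
Hence $H^1(X)$, which contains the constants, maps compactly into $L^2(X)$ and $L^2(Y)$. Its norm is equivalent to $\|\nabla u\|+\|u\|_Y$. This proves everything except the growth rate.

To bound the number of eigenvalues below $\lambda$ from above, use Neumann bracketing along the spheres $r=2^{-m}R$ with $2\le 2^m\le\lambda$. By scaling, the innermost piece contributes $O(1)$ and the $m$-th shell contributes $O(2^{-md}\lambda^d)$. The outer piece contributes $O(\lambda^d)$. Test functions supported near a smooth part of $Y$ give the opposite bound. ∎

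Ivrii [Iv] obtained sharp asymptotics of the counting function of $\Lambda$ when the boundary has edges. He observed that conical points have no effect at that accuracy. We study the terms which a conical point produces further down in the asymptotics, and we find that they contain the whole manifold. The following statement summarizes Theorems 4.2, 4.4 and 4.5.

> **(1.3)** For every link $\omega$ in a residual set, any two manifolds $X_1,X_2\in\mathfrak X(\omega)$ with $\lambda_n(X_1)-\lambda_n(X_2)=O(n^{-\infty})$ are isometric.

In particular, Kac's question for the Steklov problem has a positive answer on the entire class $\mathfrak X(\omega)$.

**Remark 1.3.** (i) The inverse Steklov problem is surveyed in [GP, CGGS]. For smooth manifolds uniqueness fails [GHW], even for strictly convex plane domains [HST]. Moreover, a change of the metric away from a smooth boundary moves $\lambda_n$ only by $O(n^{-\infty})$ [GPPS]. So (1.3) is false when $\omega$ is a hemisphere.

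(ii) In dimension at least $3$, uniqueness is known for balls [PS, Sp, WY] and for classes of warped products [DKN, Ge]. It is also known for analytic conformal factors when the boundary is Anosov with simple length spectrum [Fl]. We know of no earlier result which allows an arbitrary smooth metric or an arbitrary topology.

(iii) The closest results for singular boundaries concern curvilinear polygons. Generically their spectrum determines the side lengths and certain functions of the angles [KLPPS]. Galkowski, Malagutti and Wang [GMW] identify the best accuracy, a finite power of the eigenvalue, that can be reached with local information about the boundary. The terms computed below are non-local.

The proof goes as follows. The resolvent $(1+\varepsilon\Lambda)^{-1}$ corresponds to the Robin boundary operator
$$B_\varepsilon=1+\varepsilon\partial_\nu .$$
In Sections 2 and 3 we expand the Robin Green operator as $\varepsilon\to+0$. We use matched asymptotic expansions, as developed in [MNP] and, for plane problems close to ours, in [CD, CCDV]. A Rellich identity then removes the vertex from the trace. Each entry $H_{jk}$ of the regular part of the Dirichlet Green function appears at its own power of $\varepsilon$, multiplied by a constant $c_{jk}$ which depends only on the cone. In Appendix A we prove that for a generic cone none of these constants vanishes.

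## 2. Robin problem

### 2.1. Local estimates

**Proposition 2.1.** *Let $O\Subset O'$ be relatively open, relatively compact subsets of a smooth Riemannian manifold with boundary $Y$. For every $k$ there are $C$ and $k'$ such that, for all smooth $u$ and all $\varepsilon\in[0,1]$,*
$$\|u\|_{C^k(O)}\le C\big(\|\Delta u\|_{C^{k'}(O')}+\|B_\varepsilon u\|_{C^{k'}(O'\cap Y)}+\|u\|_{H^1(O')}\big).$$

*Proof.* Subtracting a function with boundary value $B_\varepsilon u$ and zero normal derivative, we may assume that $B_\varepsilon u=0$.

Let $v$ be supported in a boundary normal chart, with $B_\varepsilon v=0$. Every tangential derivative $v_\alpha$ satisfies the same boundary condition. Hence $v_\alpha\partial_\nu v_\alpha\le0$ on $Y$, and $\|\nabla v_\alpha\|^2\le(\Delta v_\alpha,v_\alpha)$. For $|\alpha|=m\ge1$, move one tangential derivative to the second factor, and recover the normal derivatives from the equation. This gives
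$$\|v\|_{H^{m+1}}\le C\big(\|\Delta v\|_{H^{m-1}}+\|v\|_{H^m}\big)$$
uniformly in $\varepsilon$. Apply this to $u$ multiplied by cut-offs with zero normal derivative, and use induction on $m$. ∎

Put $\beta=(d-1)/2$ and $A=\Delta_\omega+\beta^2$. Then
$$r^2\Delta(r^{-\beta}v)=r^{-\beta}\big(A-(r\partial_r)^2\big)v.$$
Let $\mu_1^2<\mu_2^2\le\dots$ be the Dirichlet eigenvalues of $A$, with orthonormal eigenfunctions $\varphi_j$. We call the numbers $\mu_j>\beta\ge\frac12$ the *exponents* of $\omega$. The functions
$$p_j^+=r^{\mu_j-\beta}\varphi_j,\qquad p_j^-=(2\mu_j)^{-1}r^{-\mu_j-\beta}\varphi_j$$
are harmonic in $K$ and vanish on $\partial K\setminus o$. The flux $W_t(u,v)=\int_{K\cap\{r=t\}}(v\partial_ru-u\partial_rv)$ satisfies
$$W_t(p_j^+,p_k^-)=\delta_{jk},\qquad W_t(p_j^+,p_k^+)=W_t(p_j^-,p_k^-)=0.\tag{2.1}$$

A function on $\overline K$ or on $\partial K$ *has order $s$* at $o$, or at $\infty$, if there $|\nabla^ku|\le C_kr^{s-\beta-k}$ for all $k$. Functions of order $s>0$ at $o$ belong to $H^1$ near $o$. Functions of order $s<-\frac12$ at $\infty$ have square integrable gradient and trace near $\infty$.

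We need the following case of Kondrat'ev's theorem [Ko].

**Proposition 2.2.** *Let $s\notin\{\pm\mu_j\}$. Suppose that at $o$, or at $\infty$, the function $u$ has some finite order, while $r^2\Delta u$ and $u|_{\partial K}$ have order $s$. Then $u$ is the sum of a function of order $s$ and a finite linear combination of the $p_j^\pm$.*

*Proof.* Subtract an extension of the boundary values, cut off, and put $t=\log r$ and $v=r^\beta u$. Then $(A-\partial_t^2)v=O(e^{st})$ in $L^2(\omega)$, with Dirichlet conditions. The component of $v$ along the $\varphi_j$ with large $j$ is the convolution of the right-hand side with $\frac12A^{-1/2}e^{-|t|\sqrt A}$, so it is $O(e^{st})$. The remaining finitely many components solve ordinary differential equations with constant coefficients. Local elliptic estimates turn these $L^2$ bounds into bounds for all derivatives. ∎

### 2.2. Toy-model: the infinite cone

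**Definition 2.3.** A link is *non-resonant* if $1,\mu_1,\mu_2,\dots$ are linearly independent over $\mathbb Q$.

In Sections 2–4 the link is non-resonant. Put $p^\pm_{j,0}=p_j^\pm$. For $m\ge1$ define harmonic functions $p^\pm_{j,m}=r^{\pm\mu_j-m-\beta}\varphi^\pm_{j,m}(\theta)$ by the condition
$$p^\pm_{j,m}=-\partial_\nu p^\pm_{j,m-1}\quad\text{on }\partial K.\tag{2.2}$$
This is a Dirichlet problem for $A-(\pm\mu_j-m)^2$ on $\omega$, and non-resonance makes it uniquely solvable. The formal series
$$P_j^\pm(x,\varepsilon)=\sum_{m\ge0}\varepsilon^mp^\pm_{j,m}(x)$$
satisfy
$$\Delta P_j^\pm=0,\qquad B_\varepsilon P_j^\pm=0,\qquad P_j^\pm(x/\varepsilon,1)=\varepsilon^{\beta\mp\mu_j}P_j^\pm(x,\varepsilon).\tag{2.3}$$

Let $\mathcal E$ be the completion of $C_0^\infty(\overline K\setminus o)$ with respect to
$$\langle u,v\rangle_{\mathcal E}=\int_K\nabla u\cdot\nabla v+\int_{\partial K}uv.$$
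Fix a smooth function $\chi(r)$ which vanishes near $[0,1]$ and equals $1$ for $r\ge2$. For an integer $M>\mu_j-\frac12$ put
$$V_j=\chi\sum_{m=0}^Mp^+_{j,m},\qquad \ell_j(u)=\int_Ku\,\Delta V_j+\int_{\partial K}u\,B_1V_j .$$
Here $\Delta V_j$ has compact support, and $B_1V_j=\chi\,\partial_\nu p^+_{j,M}$ has order $\mu_j-M-1<-\frac12$. So $\ell_j$ is bounded on $\mathcal E$, and there is a unique $v_j\in\mathcal E$ with $\langle v_j,\cdot\rangle_{\mathcal E}=-\ell_j$.

The function $U_j=V_j+v_j$ is harmonic, satisfies $B_1U_j=0$, and belongs to $H^1$ near $o$. It does not depend on $M$, because $\chi p^+_{j,M+1}\in\mathcal E$.

**Proposition 2.4.** *There are constants $c_{jk}=c_{kj}$ such that*
$$U_j\sim P_j^+(\cdot,1)+\sum_kc_{jk}P_k^-(\cdot,1)\qquad\text{at }\infty,\tag{2.4}$$
*with remainders of arbitrarily negative order. For every integer $M>\mu_j+\mu_k-1$,*
$$c_{jk}=\langle v_j,v_k\rangle_{\mathcal E}-\ell_k(V_j).\tag{2.5}$$

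*Proof.* By (1.2), the functions $t^\beta v_j(tx)$ are bounded in $H^1$ of a fixed shell as $t\to\infty$. Proposition 2.1 with $\varepsilon=1/t$ shows that $v_j$ has order $0$.

Take $M$ large compared with the desired accuracy, and truncate each $P_k^-(\cdot,1)$ at $m=M$. Suppose that
$$v=v_j-\sum_{\mu_k<s}c_{jk}P_k^-$$
has order $-s$, where $s\ge0$ is not an exponent. Then $v|_{\partial K}=B_1v-\partial_\nu v$ has order $-s-1$. Choose $s'\in[s+\frac12,s+1]$ which is not an exponent. By Proposition 2.2, $v=\sum_{s<\mu_k<s'}c_{jk}p_k^-$ modulo order $-s'$. Replacing $p_k^-$ by $P_k^-$ changes this only by terms of order $-s'$. Induction gives (2.4).

The trace of $V_j$ has order $\mu_j-1$, so $\ell_k(V_j)$ converges when $M>\mu_j+\mu_k-1$. Green's formula gives
$$\ell_k(U_j)=\lim_{t\to\infty}W_t(U_j,V_k).$$
Up to $o(1)$, this flux is a finite combination of the powers $t^{\mu_j+\mu_k-m}$ and $t^{\mu_k-\mu_l-m}$. Its limit is therefore its constant term, which is $-c_{jk}$ by non-resonance and (2.1). This proves (2.5). In the same way $\ell_k(V_j)-\ell_j(V_k)=\lim W_t(V_j,V_k)=0$, which gives the symmetry. ∎

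**Definition 2.5.** A link is *admissible* if it is non-resonant and $c_{jk}\ne0$ for all $j,k$.

### 2.3. General case

Let $X\in\mathfrak X(\omega)$. For $\varepsilon\ge0$ let $G_\varepsilon f\in H^1(X)$ be the solution of $\Delta u=f$, $B_\varepsilon u=0$. Testing the weak formulation against $w_n$, we obtain
$$G_\varepsilon-G_0=\sum_n\frac{\varepsilon}{1+\varepsilon\lambda_n}\,w_n\otimes w_n\tag{2.6}$$
as operators on $L^2(X)$.

Let $\psi_j$ be the harmonic function on $X\setminus o$ which vanishes on $Y$ and differs from $p_j^-$ near $o$ by an $H^1$ function. Separation of variables gives
$$\psi_j=p_j^-+\sum_kH_{jk}\,p_k^+\qquad\text{for }r<R.\tag{2.7}$$
By Green's formula and (2.1), $H_{jk}=H_{kj}$. For the same reason, if $f\in C_0^\infty(X\setminus o)$, then
$$G_0f=\sum_j(f,\psi_j)\,p_j^+\qquad\text{near }o.\tag{2.8}$$
The numbers $H_{jk}$ are what we shall recover from the spectrum.

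In the next statement, equations and expansions are understood separately for each power of $\varepsilon$.

**Proposition 2.6.** *Let $f\in C_0^\infty(X\setminus o)$. There are formal power series $u^f$ and $\Psi_k$ in $\varepsilon$, with coefficients in $C^\infty(X\setminus o)$ and leading terms $G_0f$ and $\psi_k$, such that*
$$\Delta u^f=f,\qquad \Delta\Psi_k=0,\qquad B_\varepsilon u^f=B_\varepsilon\Psi_k=0,$$
*and at $o$*
$$u^f\sim\sum_ja_j(\varepsilon)P_j^+,\qquad \Psi_k\sim P_k^-+\sum_jh_{kj}(\varepsilon)P_j^+ .$$
*Here $a_j,h_{kj}\in\mathbb R[[\varepsilon]]$ and $a_j(0)=(f,\psi_j)$. For $f$ supported in a fixed compact set, each coefficient and each remainder in the expansion of $u^f$ is linear in $f$ and is controlled by some $C^{k'}$ norm of $f$.*

*Proof.* Write $u^f=\sum\varepsilon^mu_m$ and $a_j=\sum\varepsilon^ma_{j,m}$. The term $u_0$ is described by (2.8). Suppose that $u_0,\dots,u_{m-1}$ have been constructed. By (2.2), the boundary function $-\partial_\nu u_{m-1}$ has the same expansion at $o$ as the trace of
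$$\sum_{i<m}\sum_ja_{j,i}\,p^+_{j,m-i}.$$

Take $T>0$ which is not an exponent. Let $s_T$ be the sum of the finitely many terms of this series with $\mu_j-m+i<T$, multiplied by a cut-off equal to $1$ near $o$. Put $u_m=s_T+v$, where $v\in H^1(X)$ solves
$$\Delta v=-\Delta s_T,\qquad v|_Y=-\partial_\nu u_{m-1}-s_T .$$
This problem is solvable, since $\Delta s_T$ vanishes near $o$ and the boundary data have order $T>0$. Terms of positive order belong to $H^1$, so $u_m$ does not depend on $T$.

By (1.2) and rescaling, $v$ has order $0$ at $o$. Proposition 2.2 then gives $v=\sum_{\mu_j<T}a_{j,m}p_j^+$ modulo order $T$. This completes the induction, and every step is continuous in $f$. For $\Psi_k$ one adds $p^-_{k,m}$ to the series above. ∎

## 3. Asymptotic analysis

### 3.1. Matching near the vertex

Let $\Gamma\ni0$ be the additive semigroup generated by $1$ and all the sums $\mu_j+\mu_k$. It has finitely many points in every bounded interval.

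**Proposition 3.1.** *For $f\in C_0^\infty(X\setminus o)$,*
$$G_\varepsilon f\sim\sum_{\gamma\in\Gamma}\varepsilon^\gamma G^{(\gamma)}f\qquad\text{in }C^\infty(X\setminus o)\text{ as }\varepsilon\to+0.\tag{3.1}$$
*For $f$ supported in a fixed compact set, the coefficients and remainders are controlled by $C^{k'}$ norms of $f$. For $j\ne k$,*
$$G^{(\mu_j+\mu_k)}=c_{jk}(\psi_j\otimes\psi_k+\psi_k\otimes\psi_j),\qquad G^{(2\mu_j)}=c_{jj}\,\psi_j\otimes\psi_j.\tag{3.2}$$

*Proof.* (i) *Formal matching.* Consider the system
$$a_j^+=a_j+\sum_kh_{kj}\,a_k^-,\qquad a_k^-=\sum_j\varepsilon^{\mu_j+\mu_k}c_{jk}\,a_j^+\tag{3.3}$$
for formal series in the powers $\varepsilon^\gamma$, $\gamma\in\Gamma$. Iteration gives a unique solution. Each of its coefficients is a finite sum, because $\mu_j\to\infty$. Put
$$u^{\rm out}=u^f+\sum_ka_k^-\Psi_k=\sum_{\gamma\in\Gamma}\varepsilon^\gamma u_\gamma(x),$$
$$u^{\rm in}=\sum_ja_j^+\varepsilon^{\mu_j-\beta}U_j(x/\varepsilon)=\sum_{\gamma'}\varepsilon^{\gamma'-\beta}\tilde u_{\gamma'}(x/\varepsilon).$$
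Here $\gamma'$ runs over the locally finite set $\bigcup_j(\mu_j+\Gamma)$ of positive numbers, and each $\tilde u_{\gamma'}$ is a finite combination of the $U_j$.

Expand $u^{\rm out}$ at $o$ and $u^{\rm in}$ at $\infty$. By (2.3), (2.4) and (3.3), both give the same double series
$$\sum_ja_j^+P_j^++\sum_ka_k^-P_k^-=r^{-\beta}\sum_{\gamma,\gamma'}(\varepsilon/r)^\gamma\,r^{\gamma'}\varphi_{\gamma\gamma'}(\theta).\tag{3.4}$$
In particular, $u_\gamma$ has order $-\gamma$ at $o$.

(ii) *Gluing.* Fix a large $T$. Let $u_T^{\rm out}$ and $u_T^{\rm in}$ be the partial sums over $\gamma\le T$ and over $\gamma'\le T$. On the shell $\sqrt\varepsilon\le r\le2\sqrt\varepsilon$, each differs by $O(r^{-\beta}\varepsilon^{T/2})$ from the part of (3.4) with $\gamma,\gamma'\le T$. Each derivative costs a factor $r^{-1}$ in this estimate.

The function $u_T^{\rm in}$ is harmonic and satisfies the Robin condition exactly. Further, $\Delta u_T^{\rm out}=f$ and
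$$B_\varepsilon u_T^{\rm out}=\sum_{T-1<\gamma\le T}\varepsilon^{\gamma+1}\partial_\nu u_\gamma=O(\varepsilon^{(T-\beta)/2})\qquad\text{on }Y\setminus\{r<\sqrt\varepsilon\}.$$
Put
$$e=\chi(r/\sqrt\varepsilon)\,u_T^{\rm out}+\big(1-\chi(r/\sqrt\varepsilon)\big)\,u_T^{\rm in}-G_\varepsilon f\in H^1(X).$$
Radial cut-offs commute with $B_\varepsilon$. Hence $\Delta e$ and $B_\varepsilon e$ are $O(\varepsilon^{T/2-C})$, where $C$ depends only on $d$. These bounds hold uniformly on $X$ and $Y$, and with all derivatives on compact subsets of $X\setminus o$. The identity
$$\|\nabla e\|^2+\varepsilon^{-1}\|e\|_Y^2=(\Delta e,e)+\varepsilon^{-1}(B_\varepsilon e,e)_Y$$
gives $\|e\|_{H^1}=O(\varepsilon^{T/2-C-1})$. Proposition 2.1 extends this bound to all derivatives away from $o$. Since $T$ is arbitrary, (3.1) holds with $G^{(\gamma)}f=u_\gamma$.

(iii) *The coefficients.* By non-resonance, $\mu_j+\mu_k$ is not an integer, is not a sum of two positive elements of $\Gamma$, and determines the unordered pair $\{j,k\}$. So this power arises only in the first iteration of (3.3), from the leading terms of $a_j,a_k,\Psi_j,\Psi_k$. This gives (3.2). ∎

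### 3.2. Removing the vertex from the trace

Put $\rho=R/6$ and $X_*=X\setminus\{r<3\rho\}$. Let $\eta(r)$ be a smooth function equal to $1$ for $r\le4\rho$ and to $0$ for $r\ge5\rho$, extended by zero to $X$. Put $Z=\eta\,r\partial_r$ and $D=Z+\beta\eta$, and define
$$q_\eta(u,v)=\nabla Du\cdot\nabla v+\nabla u\cdot\nabla Dv-\operatorname{div}\big((\nabla u\cdot\nabla v)Z\big).$$
The second derivatives of $u$ and $v$ cancel in this expression. Since $2\beta+2=d+1$, it vanishes wherever $\eta$ is locally constant. Therefore
$$\mathcal T[u\otimes v]=-\int_Xq_\eta(u,v)+\int_Y\big(1-(r\eta)'\big)\,u\,\partial_\nu v$$
involves only the restrictions of $u$ and $v$ to $X_*$. Differentiation followed by restriction to the diagonal extends $\mathcal T$ to a continuous linear functional on $C^2(X_*\times X_*)$.

**Proposition 3.2.** *We have*
$$\mathcal T[w_n\otimes w_n]=\lambda_n,\qquad \mathcal T[\psi_j\otimes\psi_k]=-(\mu_j+\mu_k)H_{jk}.\tag{3.5}$$

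*Proof.* For harmonic $u$ and $v$ we have the Rellich identity
$$q_\eta(u,v)=\operatorname{div}\mathbf F,\qquad \mathbf F=Du\,\nabla v+Dv\,\nabla u-(\nabla u\cdot\nabla v)Z.$$
The field $Z$ is tangent to $Y$, and its divergence along $Y$ equals $d\cdot\eta+r\eta'$.

First replace $\eta$ by $\eta_\delta=\eta(r)-\eta(r/\delta)$, which vanishes near $o$. The divergence theorem gives
$$\int_Xq_{\eta_\delta}(w_n,w_n)=-\lambda_n\int_Y(r\eta_\delta)'\,w_n^2 .$$
The terms containing $\eta(r/\delta)$ are bounded by constant multiples of the integrals of $|\nabla w_n|^2+r^{-2}w_n^2$ over $\{r<5\rho\delta\}$ and of $w_n^2$ over $Y\cap\{r<5\rho\delta\}$. By (1.2) they tend to zero with $\delta$. Since $\|w_n\|_Y=1$, the first identity follows.

The functions $\psi_j$ and $D\psi_j$ vanish on $Y$. So $\mathcal T[\psi_j\otimes\psi_k]$ is the flux of $\mathbf F$ through $\{r=\rho\}$ in the direction of increasing $r$. For $u=r^{s-\beta}\varphi_l$ and $v=r^{t-\beta}\varphi_{l'}$ this flux equals
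$$\delta_{ll'}\,\rho^{s+t}\big(s(t-\beta)+t(s-\beta)-(s-\beta)(t-\beta)-\mu_l^2+\beta^2\big)=\delta_{ll'}\,\rho^{s+t}(st-\mu_l^2).$$
It is $0$ for $s=t=\pm\mu_l$, and $-2\mu_l^2\delta_{ll'}$ for $s=-t=\pm\mu_l$. Substituting (2.7), we get $-\mu_jH_{kj}-\mu_kH_{jk}$. ∎

Remove $\{r<\rho/2\}$ from $X$ and round the resulting corner inside $\{r<\rho\}$. This gives a smooth compact connected manifold $X'\subset X$. Objects attached to $X'$ carry a prime. Let $E_\varepsilon$ be the Schwartz kernel of $G_\varepsilon-G'_\varepsilon$ on $X_*\times X_*$.

**Proposition 3.3.** *The kernel $E_\varepsilon$ is smooth for $\varepsilon\ge0$, and*
$$E_\varepsilon\sim\sum_{\gamma\in\Gamma}\varepsilon^\gamma E^{(\gamma)}\qquad\text{in }C^\infty(X_*\times X_*).$$
*For $\gamma=\mu_j+\mu_k$, the coefficient $E^{(\gamma)}$ is given by (3.2).*

*Proof.* Let $\mathcal J$ be the harmonic extension operator of $X'$. By (2.6), for every $M$,
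$$G'_\varepsilon-G_0'=\varepsilon\sum_{m<M}(-\varepsilon)^m\mathcal J\Lambda'^m\mathcal J^*+\varepsilon(-\varepsilon)^M\mathcal J\Lambda'^M(1+\varepsilon\Lambda')^{-1}\mathcal J^*.$$
The operator $\Lambda'$ is a classical elliptic pseudodifferential operator of order $1$. The functions $(1+\varepsilon\lambda)^{-1}$, $0\le\varepsilon\le1$, form a bounded set of symbols of order $0$ in $\lambda\ge0$. By the functional calculus [St], the operators $(1+\varepsilon\Lambda')^{-1}$ form a bounded set of pseudodifferential operators of order $0$. The operators $\mathcal J$ and $\mathcal J^*$ are pseudolocal up to the boundary.

Two consequences follow. The kernel of $G'_\varepsilon$ has an asymptotic power series in $C^\infty$ of any product of two disjoint compact sets. Also, $G'_\varepsilon f$ has an asymptotic power series for every smooth $f$.

Write $\chi_\rho=\chi(r/\rho)$ and $S_\varepsilon=[\Delta,\chi_\rho]G'_\varepsilon$. For $f$ supported in $X_*$ we have $G_\varepsilon f=\chi_\rho G'_\varepsilon f-G_\varepsilon S_\varepsilon f$. Using this twice, together with the symmetry of $G_\varepsilon$, we get on $X_*\times X_*$
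$$E_\varepsilon=-S_\varepsilon^*\,\chi_\rho G'_\varepsilon+S_\varepsilon^*\,G_\varepsilon S_\varepsilon .$$
All the intermediate integrations are over the shell $\{\rho\le r\le2\rho\}$, which is disjoint from $X_*$ and from $o$. The first consequence and Proposition 3.1 now give the expansion. Testing it on smooth functions and using the second consequence, we find $E^{(\gamma)}=G^{(\gamma)}$ on $X_*\times X_*$ for non-integer $\gamma$. ∎

## 4. Main results

### 4.1. From Green functions to the zeta function

**Theorem 4.1.** *Let $\omega$ be non-resonant and $X\in\mathfrak X(\omega)$. Then $\zeta_X(s)=\sum_{n\ge1}\lambda_n^{-s}$ extends meromorphically to $\mathbb C$. Its poles in $(-\infty,0)\setminus\mathbb Z$ are simple and belong to $-\Gamma$. For $\gamma=\mu_j+\mu_k$,*
$$\operatorname*{Res}_{s=-\gamma}\zeta_X(s)=-(2-\delta_{jk})\,\frac{\gamma\sin\pi\gamma}{\pi}\;c_{jk}\,H_{jk}.\tag{4.1}$$

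*Proof.* For a large integer $I$ put
$$\Theta(t)=\prod_{l=1}^I\frac1{1+lt}=\sum_{l=1}^I\alpha_l\,\frac{l}{1+lt},\qquad \alpha_l=\frac{l^{I-2}}{\prod_{l'\ne l}(l-l')}.$$
By (2.6), the operator $\sum_l\alpha_l(G_{l\varepsilon}-G_0)$ has the kernel $\sum_n\varepsilon\Theta(\varepsilon\lambda_n)\,w_n\otimes w_n$.

Local estimates for the Neumann problem give $\|w_n\|_{C^2(X_*)}\le C(1+\lambda_n)^C$. By Proposition 1.2, the series therefore converges in $C^2(X_*\times X_*)$ when $I$ is large. The same holds for $X'$. Put $\tau_n=\mathcal T[w_n'\otimes w_n']$, so that $\tau_0=0$. Then Proposition 3.2 gives
$$F(\varepsilon):=\sum_l\alpha_l\,\mathcal T[E_{l\varepsilon}-E_0]=\varepsilon\sum_{n\ge1}\lambda_n\Theta(\varepsilon\lambda_n)-\varepsilon\sum_{n\ge1}\tau_n\Theta(\varepsilon\lambda_n').$$
In a non-empty strip $C<\operatorname{Re}s<I-1$ we obtain
$$\int_0^\infty F(\varepsilon)\,\varepsilon^{s-1}d\varepsilon=\widehat\Theta(s)\Big(\zeta_X(s)-\sum_{n\ge1}\tau_n(\lambda_n')^{-s-1}\Big),\tag{4.2}$$
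where
$$\widehat\Theta(s)=\int_0^\infty t^s\Theta(t)\,dt=-\frac{\pi}{\sin\pi s}\sum_l\alpha_l\,l^{-s}.$$

The bilinear form $\mathcal T[\mathcal Ju\otimes\mathcal Jv]$ is the form of a classical pseudodifferential operator $Q$ of integer order on $\partial X'$. Indeed, the adjoint of a Poisson operator composed with a Poisson operator is such an operator [BdM]. So the last sum in (4.2) is $\operatorname{Tr}\big(Q(\Lambda')^{-s-1}\big)$, with the kernel of $\Lambda'$ omitted. This trace is meromorphic, with poles only at integers [GS].

By Proposition 3.3, $F\sim\sum_{\gamma\in\Gamma}F_\gamma\varepsilon^\gamma$ as $\varepsilon\to0$, where
$$F_\gamma=\mathcal T[E^{(\gamma)}]\sum_l\alpha_l\,l^\gamma\qquad\text{for }\gamma>0.$$
Hence the left side of (4.2) is meromorphic for $\operatorname{Re}s<I-1$. Its only poles are simple ones at the points $-\gamma$, with residues $F_\gamma$. This continues $\zeta_X$ to $\mathbb C$.

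For $\gamma>0$ the sum $\sum_l\alpha_ll^\gamma$ is the divided difference of $x^{\gamma+I-2}$ at $1,\dots,I$. It is positive, because the derivative of order $I-1$ of this function is positive. So $\widehat\Theta$ is finite and non-zero on $(-\infty,0)\setminus\mathbb Z$. For non-integer $\gamma\in\Gamma$ we get
$$\operatorname*{Res}_{s=-\gamma}\zeta_X(s)=\frac{\sin\pi\gamma}{\pi}\,\mathcal T[E^{(\gamma)}].$$
Now (3.2) and (3.5) give (4.1). ∎

### 4.2. Main theorems

We parametrize links by smooth embeddings of a fixed compact manifold with boundary, and use the $C^\infty$ topology. The following theorem is proved in Appendix A.

**Theorem 4.2.** *Admissible links form a residual set. In particular, every link is a $C^\infty$ limit of admissible ones.*

For the rest of this subsection, let $\omega$ be admissible, let $X_1,X_2\in\mathfrak X(\omega)$ have a common value of $R$, and assume that
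$$\lambda_n(X_1)-\lambda_n(X_2)=O(n^{-m})\quad\text{for every }m.\tag{4.3}$$

**Proposition 4.3.** *If $f\in C_0^\infty(\overline K\cap\{0<r<R\})$, then $G_0^{X_1}f=G_0^{X_2}f$ for $r<R$.*

*Proof.* By (4.3) and Proposition 1.2, $\zeta_{X_1}-\zeta_{X_2}$ is entire. The factor in front of $H_{jk}$ in (4.1) is non-zero and depends only on $\omega$. So $X_1$ and $X_2$ have the same $H_{jk}$. By (2.7), they have the same $\psi_j$ for $r<R$.

By (2.8), the difference $G_0^{X_1}f-G_0^{X_2}f$ vanishes near $o$. It is harmonic in the connected set $K\cap\{r<R\}$, so it vanishes there. ∎

**Theorem 4.4.** *Let $\omega$ be admissible. Let $\Omega_1,\Omega_2\subset\mathbb R^{d+1}$ be bounded connected open sets which coincide with $K$ near $o$ and have smooth boundary elsewhere. If their Steklov eigenvalues satisfy (4.3), then $\Omega_1=\Omega_2$.*

*Proof.* Put $X_i=\overline{\Omega_i}$. Take $f\ge0$, $f\ne0$, as in Proposition 4.3, and put $u_i=G_0^{X_i}f$. Then $u_i>0$ in $\Omega_i$. By unique continuation, $u_1=u_2$ on the component $O$ of $\Omega_1\cap\Omega_2$ which contains $K\cap\{r<R\}$.

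If $O\ne\Omega_1$, then $O$ has a boundary point $x\in\Omega_1$. This point lies on $\partial\Omega_2\setminus o$, and we get the contradiction $0<u_1(x)=u_2(x)=0$. Thus $O=\Omega_1$, and by symmetry $O=\Omega_2$. ∎

For general manifolds we use the solution of the anisotropic Calderón problem with local data. It was obtained for two metrics on one manifold in [OA]. The form below is due to Cârstea, Feizmohammadi, Krupchyk and Uhlmann [CFKU, Theorem 1.1 and Corollary 1.2(i)]. Both papers are preprints at present, and we use them only in Theorem 4.5.

> **(4.4)** Let $M_1,M_2$ be smooth compact connected Riemannian manifolds with boundary, of the same dimension at least $3$. Let non-empty open subsets of their boundaries be identified by a diffeomorphism, and call the common set $\Sigma$. Suppose that for every $g\in C_0^\infty(\Sigma)$, extended by zero, the two harmonic extensions have the same flux density $\partial_\nu u\,dS$ on $\Sigma$. Then there is an isometry $M_1\to M_2$ which is the identity on $\Sigma$.

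**Theorem 4.5.** *Let $\omega$ be admissible and let $X_1,X_2\in\mathfrak X(\omega)$ satisfy (4.3). Then there is an isometry $X_1\to X_2$ which is the identity near $o$.*

*Proof.* Form $X_1'$ and $X_2'$ as in Section 3.2, with the same rounding. They share the connected piece $O=X_i'\cap\{r<R\}$. Let $\Sigma$ be an open part of their common boundary contained in $\{r<\rho\}$.

Let $u_1$ be the harmonic extension to $X_1'$ of $g\in C_0^\infty(\Sigma)$, and put $f=\Delta(\chi_\rho u_1)$. Then $f$ is supported in $\{\rho\le r\le2\rho\}$, and $\chi_\rho u_1=G_0^{X_1}f$. Define
$$u_2=(1-\chi_\rho)u_1+G_0^{X_2}f\qquad\text{on }X_2'.$$
By Proposition 4.3, $u_2=u_1$ on $O$. Outside $\{r\le2\rho\}$, the function $u_2$ is harmonic and vanishes on the boundary. So $u_2$ is the harmonic extension of $g$ to $X_2'$, and the hypothesis of (4.4) holds.

The resulting isometry fixes $\Sigma$, and hence the short normal geodesics issuing from $\Sigma$. Two local isometries of a connected manifold which agree on an open set agree everywhere. So this isometry is the identity on $O$, and it extends by the identity to the removed tip. ∎

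### 4.3. Discussion

For convex domains, part of the information about the cone can also be read from the spectrum.

**Proposition 4.6.** *Consider the Euclidean domains $\Omega$ as in Theorem 4.4 for which $\Omega\subset K$, with $\omega$ ranging over all admissible links. In this class the Steklov spectrum determines the Dirichlet spectrum of $\omega$.*

*Proof.* Let $G_K$ be the Dirichlet Green operator of $K$. Let $f$ be a finite sum $\sum f_l(r)\varphi_l$ with $f_l\in C_0^\infty(0,R)$. By (2.7) and (2.8),
$$(G_0f,f)-(G_Kf,f)=\sum_{j,k}H_{jk}\,(f,p_j^+)(f,p_k^+).$$
The left side is non-positive by the Dirichlet principle, so $(H_{jk})$ is negative semidefinite.

If $H_{jj}=0$, the whole $j$-th row vanishes. Then $\psi_j=p_j^-$ in $\Omega$ by unique continuation. This is impossible, since $\psi_j$ vanishes on $\partial\Omega\setminus o$, which meets every ray of $K$.

Let $\Pi$ be the set of non-integer $\gamma>0$ such that $-\gamma$ is a pole of the zeta function. We have shown that $\{2\mu_j\}\subset\Pi\subset\Gamma$. Regard $\mathbb R$ as a vector space over $\mathbb Q$. The convex cone generated by $\Pi\cup\{1\}$ has exactly the extreme rays $\mathbb Q_+$ and $\mathbb Q_+\mu_j$. The least element of $\Pi$ on $\mathbb Q_+\mu_j$ is $2\mu_j$. ∎

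**Remark 4.7.** (i) By Theorem 4.2, the cone may be arbitrarily close to a half-space or to a circular cone. Fix one such admissible cone. Every smooth compact connected $(d+1)$-dimensional manifold with boundary becomes a member of $\mathfrak X(\omega)$ after a modification in an arbitrarily small neighbourhood of one boundary point.

(ii) The proofs use only the residues (4.1). So one may also discard finitely many eigenvalues from either spectrum before comparing them.

(iii) Theorems 4.4 and 4.5 assume that the two cones are the same. Our construction gives no explicit admissible link. Circular cones have multiple exponents and are not covered. Neither are manifolds which have edges in addition to the conical point.

## Appendix A. Generic cones

### A.1. Preparatory results

Identify $\mathbb S^d$ minus a point with $\mathbb R^d\ni y$ by stereographic projection. Fix a link $\omega_0$. The embeddings $\Phi:\overline{\omega_0}\to\mathbb R^d$ form an open subset of the Fréchet space $C^\infty(\overline{\omega_0};\mathbb R^d)$. It suffices to work in one connected component $\mathcal L$ of this set, whose points we also call links. Put
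$$\mathcal S_J=\{\Phi\in\mathcal L:\ \mu_1<\dots<\mu_{J+1}\}.$$
This set is open.

The next proposition is a version of a result of Teytel [Te]. The use of such paths to prove generic non-resonance follows Privat and Sigalotti [PrS].

**Proposition A.1.** *The set $\mathcal S_J$ is connected and dense in $\mathcal L$.*

*Proof.* Take any polygonal path in $\mathcal L$. At a point of it, let $\varphi,\varphi'$ be orthonormal eigenfunctions with the same exponent $\mu_l$, where $l\le J$. By unique continuation, neither normal derivative vanishes on an open part of $\partial\omega$. So
$$\int_{\partial\omega}h\,\partial_\nu\varphi\,\partial_\nu\varphi'\ne0\tag{A.1}$$
for the normal velocity $h$ of some variation of $\Phi$.

The set of all such triples $(\Phi,\varphi,\varphi')$ is compact. Hence the path has a connected open neighbourhood $\mathcal V$, in some finite-dimensional affine subspace, such that (A.1) can always be achieved by a variation tangent to $\mathcal V$.

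Consider a point of $\mathcal V$ at which $\mu_{l-1}<\mu_l=\dots=\mu_{l'}<\mu_{l'+1}$, with $l\le J$ and $l'>l$. Nearby, $\mu_l^2,\dots,\mu_{l'}^2$ are the eigenvalues of a smooth symmetric matrix $(\mathsf M_{ab})$. By Hadamard's formula, its differential at this point is
$$-\int_{\partial\omega}h\,\partial_\nu\varphi_a\,\partial_\nu\varphi_b .$$
Every non-trivial combination of $\mathsf M_{12}$ and $\mathsf M_{11}-\mathsf M_{22}$ is a multiple of the off-diagonal entry in a rotated basis. By (A.1), these two functions have independent differentials.

Thus $\mathcal V\setminus\mathcal S_J$ is relatively closed and is covered by countably many submanifolds of codimension $2$. Therefore $\mathcal V\cap\mathcal S_J$ is connected and dense in $\mathcal V$. Since the path was arbitrary, both assertions follow. ∎

**Proposition A.2.** *Fix $J$. For every sufficiently large $N$ there is $e\in(0,\frac14)$ with the following property. If*
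$$N/2-e<m_1<\dots<m_J<N/2+e,$$
*then $\mathcal S_J$ contains links with $(\mu_1,\dots,\mu_J)$ arbitrarily close to $(m_1,\dots,m_J)$. If $m_j+m_k=N$ for a given pair $j,k$, these links can be chosen with $\mu_j+\mu_k=N$.*

*Proof.* For large $N$ we can place in $\{|y|<1\}$ spherical caps with disjoint closures and first exponents $m_1,\dots,m_J$. For small $e$, their second exponents exceed $N/2+e$.

Shrink and translate a link from $\mathcal L$ until it is tiny and lies outside the caps. Push $J$ thin fingers out of its outer boundary, and inflate their ends to cover the caps. This isotopy produces links $\omega_i\in\mathcal L$ which contain the caps and whose remaining volume tends to zero.

The Dirichlet eigenvalues of $\omega_i$ converge to those of the union of the caps. The upper bound follows from domain monotonicity. For the lower bound, note that weak $H^1(\mathbb S^d)$ limits of eigenfunctions vanish almost everywhere outside the caps, and so belong to $H_0^1$ of their union. This proves the first assertion.

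The same convergence holds after the dilation $y\mapsto\tau y$, uniformly for $\tau$ near $1$. This dilation strictly expands the spherical metric in $\{|y|<1\}$ as $\tau$ increases through $1$. So the exponents of the dilated caps strictly decrease in $\tau$. The intermediate value theorem gives $\tau_i\to1$ such that $\mu_j+\mu_k=N$ for $\tau_i\omega_i$. ∎

**Proposition A.3.** *(i) Non-resonant links form a dense $G_\delta$ subset of $\mathcal L$.*

*(ii) Among them, the links with $c_{jk}\ne0$ form a relatively open set.*

*(iii) Suppose that a closed segment in $\mathcal S_J$ contains a non-resonant link, and let $j,k\le J$. Then all but countably many points of the segment are non-resonant. At these points $c_{jk}$ agrees with a function which is meromorphic near the segment.*

*Proof.* Along a segment, the metric pulled back to $\omega_0$ depends analytically on the parameter. By Rellich's theorem [Ka], all eigenvalues and eigenfunctions can be labelled analytically. Within $\mathcal S_J$ the first $J$ of them keep their order.

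(i) A non-trivial rational relation between $1,\mu_1,\dots,\mu_J$ defines a closed set. Suppose that this set has interior points. By analyticity along segments and Proposition A.1, the relation then holds throughout $\mathcal S_J$. This contradicts Proposition A.2. Baire's theorem gives (i).

(ii) Pull the construction of Section 2.2 back to the cone over $\omega_0$, and fix $M>\mu_j+\mu_k$. The space $\mathcal E$ is then fixed, and its inner product is a continuous family of bounded coercive forms. Formula (2.5) involves only finitely many of the problems (2.2), and they remain uniquely solvable near a non-resonant link. So the right side of (2.5) is continuous there, once the signs of $\varphi_j$ and $\varphi_k$ are chosen continuously.

(iii) Each rational relation between $1$ and the analytic branches of the exponents fails at one point of the segment. So it holds at only finitely many points.

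Now take $M$ larger than $\mu_j+\mu_k$ on the whole segment. By the analytic Fredholm theorem, $\varphi^+_{j,m}$ and $\varphi^+_{k,m}$ are meromorphic in the parameter for $m\le M$. Hence so are the functionals $\ell_j,\ell_k\in\mathcal E^*$ and the number $\ell_k(V_j)$. The operator $\mathcal E\to\mathcal E^*$ defined by the inner product is analytic and invertible. Thus (2.5) is meromorphic. ∎

### A.2. The constants do not vanish

Fix $j,k\le J$. We shall show that $c_{jk}$ is unbounded near a suitable link at which $\mu_j+\mu_k$ is an integer.

For $|s|<\mu_1$ let $\mathcal N(s)=\mathcal N(-s)$ be the Dirichlet-to-Neumann operator of $A-s^2$ on $\omega$. It is a symmetric classical pseudodifferential operator on $\partial\omega$ with principal symbol $|\xi|$.

Let $N=2n+1$, and consider links in $\mathcal S_J$ such that
$$|\mu_l-N/2|<\tfrac14\qquad\text{for }l\le J.\tag{A.2}$$
For these links $|\mu_l-m|<\mu_1$ whenever $l\le J$ and $1\le m\le N-1$. So we may define
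$$b_l=\mathcal N(\mu_l-n)\cdots\mathcal N(\mu_l-1)\,\partial_\nu\varphi_l,\qquad \mathcal R=\int_{\partial\omega}b_j\,b_k .$$

**Proposition A.4.** *If $n$ is sufficiently large, then $\mathcal S_J$ contains a link satisfying (A.2) for which $\mu_j+\mu_k=N$ and $\mathcal R\ne0$.*

*Proof.* (i) *An oscillating deformation.* By Proposition A.2, there is $\Phi\in\mathcal S_J$ which satisfies (A.2) and $\mu_j+\mu_k=N$. Choose a chart of $\partial\omega$ in which $\partial_\nu\varphi_j\,\partial_\nu\varphi_k$ has a constant non-zero sign. Let $z$ be one of its coordinates, and let $g\ne0$ be smooth and supported in the chart.

Let $W_0$ and $W_L$, $L\ge1$, be vector fields with boundary values $\nu$ and $g\cos(Lz)\,\nu$, chosen so that $\|W_L\|_{C^m}=O(L^m)$. Hadamard's formula shows that $\mu_j+\mu_k$ has a negative derivative along $W_0$. So for each $L$ there is a smooth curve
$$\Phi+tW_L+\tau(t)W_0,\qquad \tau(0)=0,$$
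on which $\mu_j+\mu_k=N$. Dots denote $t$-derivatives along this curve at $t=0$, after pulling back to the fixed link. The same formula shows that $\dot\tau$, $\dot\mu_j$ and $\dot\mu_k$ are $O(1)$ as $L\to\infty$. It suffices to prove that $\ddot{\mathcal R}\ne0$ for large $L$.

(ii) *Rough bounds.* Say that a family of functions has *degree* $a$ if its $H^m$ norms are $O(L^{a+m})$ for all $m\ge0$. The implied constants may depend on everything except $L$. Each operator $\mathcal N(s)$ raises the degree by at most $1$.

The derivatives of the pulled-back metric in $(t,\tau)$, of order at most two, have $C^m$ norms $O(L^{m+2})$. Differentiate the boundary value problems at most twice and apply elliptic estimates. We obtain a number $C_0$, independent of $n$, with the following properties for $l=j,k$:

- the first two derivatives of $\tau$, of $\mu_l$, of $\partial_\nu\varphi_l$ and of the boundary measure have degree $C_0$;
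- the first two derivatives of each factor $\mathcal N(\mu_l-m)$ raise the degree by at most $C_0$.

In Leibniz's formula at most two factors are differentiated. So $\dot b_l$ and $\ddot b_l$ have degree $n+2C_0$, and
$$\ddot{\mathcal R}=2\int_{\partial\omega}\dot b_j\,\dot b_k+O(L^{n+3C_0}).\tag{A.3}$$
We require $n>3C_0$.

(iii) *The leading term.* The normal velocity $h=g\cos(Lz)+\dot\tau$ has degree $0$. For a family $u_t$ on the moving link, let $u'$ be its $t$-derivative at a fixed point of the sphere. On $\partial\omega$ we have
$$u'=(u|_{\partial\omega})^{\cdot}-h\,\partial_\nu u,\qquad (\partial_\nu u)^{\cdot}=\partial_\nu u'+h\,\partial_\nu^2u-\nabla_{\partial\omega}h\cdot\nabla_{\partial\omega}u.\tag{A.4}$$
If $(A-s_t^2)u_t=0$, then $(A-s^2)u'=2s\dot s\,u$. It follows from (A.4) that the first derivative of $\mathcal N(\mu_l-m)$, applied to a fixed smooth function, has degree $1$.

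Now take $u=\varphi_l$. Write $u'=v+v_0$, where $Av=0$ and $v=-h\,\partial_\nu\varphi_l$ on $\partial\omega$. Then $v_0$ vanishes on $\partial\omega$, and
$$(A-\mu_l^2)v_0=\mu_l^2v+2\mu_l\dot\mu_l\varphi_l,\qquad (v_0,\varphi_l)=-(v,\varphi_l).$$
Since $v$ has degree $0$, elliptic estimates show that $\partial_\nu v_0$ has degree $0$. Hence
$$(\partial_\nu\varphi_l)^{\cdot}=-\mathcal N(0)(h\,\partial_\nu\varphi_l)\quad\text{modulo degree }0.$$

In $\dot b_l$, the terms in which one of the operators $\mathcal N$ is differentiated have degree $n$. Using the principal symbols in the remaining term, we get
$$\dot b_l=-L^{n+1}|dz|^{n+1}\,g\cos(Lz)\,\partial_\nu\varphi_l+O_{L^2}(L^n).$$
Together with (A.3), this gives
$$\ddot{\mathcal R}=L^{2n+2}\Big(\int_{\partial\omega}|dz|^{2n+2}g^2\,\partial_\nu\varphi_j\,\partial_\nu\varphi_k+o(1)\Big).$$
The integral is non-zero by the choice of the chart. ∎

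**Corollary A.5.** *The set $\mathcal S_J$ contains a non-resonant link with $c_{jk}\ne0$.*

*Proof.* Take the link from Proposition A.4. Enlarging it slightly and using Proposition A.3(i), approximate it by non-resonant links with $\mu_j+\mu_k<N$. For these links, (2.5) holds with $M=N-1=2n$.

By (A.2), the problems (2.2) which define $V_j$ and $V_k$ remain uniquely solvable in the limit. Also $M>\max(\mu_j,\mu_k)-\frac12$ in the limit. So $\langle v_j,v_k\rangle_{\mathcal E}$ and $\int_KV_j\Delta V_k$ stay bounded.

The rest of $\ell_k(V_j)$ is
$$\sum_{m=1}^{2n}\int_{\partial K}\chi^2\,p^+_{j,m}\,\partial_\nu p^+_{k,2n}.$$
Its $m$-th term contains the radial integral of $\chi^2r^{\mu_j+\mu_k-N-m}$, so it stays bounded for $m\ge2$. By (2.2), the term with $m=1$ equals
$$-\Big(\int_{\partial\omega}\partial_\nu\varphi_j\cdot\mathcal N(\mu_k-2n)\cdots\mathcal N(\mu_k-1)\,\partial_\nu\varphi_k\Big)\int_1^\infty\chi^2\,r^{\mu_j+\mu_k-N-1}\,dr .$$
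In the limit we have $\mu_k-m=-(\mu_j-(N-m))$. Since $\mathcal N(s)$ is symmetric and even in $s$, the first integral tends to $\mathcal R\ne0$. The second tends to $+\infty$. Hence $|c_{jk}|\to\infty$. ∎

*Proof of Theorem 4.2.* Fix $j,k\le J$. Let $\mathcal Z$ be the set of points of $\mathcal S_J$ which have a neighbourhood where $c_{jk}$ vanishes at all non-resonant links. This set is open.

Suppose that a convex open set $\mathcal U\subset\mathcal S_J$ meets $\mathcal Z$. Join any non-resonant link in $\mathcal U$ to a point of $\mathcal Z\cap\mathcal U$ by a segment. Proposition A.3(iii) shows that $c_{jk}=0$ at that link. So $\mathcal U\subset\mathcal Z$, and $\mathcal Z$ is also closed in $\mathcal S_J$.

By Proposition A.1 and Corollary A.5, $\mathcal Z$ is empty. Hence the non-resonant links with $c_{jk}\ne0$ are dense in $\mathcal L$. By Proposition A.3(i) and (ii), they form a $G_\delta$ set. The intersection of these sets over all $j,k$ is the set of admissible links. ∎
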